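\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\ex}{\mathfrak{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}

\title[Extravagance of piecewise monotone observables]{The extravagance of piecewise monotone observables over irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The extravagance of a non-integrable observable $\varphi\geq0$ over an irrational rotation $R_\alpha$ is the almost sure value of $\limsup_N \varphi\circ R_\alpha^N/S_N(\varphi)$. Kanigowski and Schindler showed that for $\varphi(x)=\frac1x+\frac1{1-x}$ it is $0$ or $\infty$, depending on the convergence of a series. We give a series test for every irrational $\alpha$ and every piecewise monotone $\varphi$, with finitely many singularities of arbitrary growth and position. The test decides whether the extravagance is zero, positive and finite, or infinite. The intermediate case is impossible for regularly varying singularities. In general, the extravagance is always infinite if $\alpha$ has bounded partial quotients, whereas for any other $\alpha$ all values in $[0,\infty]$ occur. We also show that for almost every linear flow on $\T^2$ slowed down at $r$ non-degenerate stopping points, the empirical measures accumulate on a star with $r$ arms. This answers the measure-theoretic part of a question of Andersson and Guih\'eneuf.
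\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $T$ be an ergodic measure preserving transformation of a probability space, let $\varphi\geq 0$ be a non-integrable observable, and write $S_N(\varphi)=\sum_{k=0}^{N-1}\varphi\circ T^k$. The function
\[
 \limsup_{N\to\infty}\frac{\varphi\circ T^N}{S_N(\varphi)}
\]
is invariant and therefore constant almost everywhere (a.e.). Following Aaronson and Nakada \cite{AN}, we call this constant the \emph{extravagance}. It vanishes exactly when the largest summand is asymptotically negligible in the ergodic sum.

For independent summands the extravagance is infinite, a fact going back to Kesten. The same is true under continued fraction mixing, see \cite[Theorem 2.2]{AN} and the references in \cite{KS}. On the other hand, Tanny \cite{Ta} found a Markov chain for which it is zero. By \cite[Theorem 3.2]{AN}, every positive value is attained by some measurable observable over any given aperiodic ergodic system.

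Over rotations, trimmed sums of power singularities were studied by Auer and Schindler \cite{AS}. The work closest to ours is that of Kanigowski and Schindler \cite{KS}. For the observable
\[
 \phi(x)=\frac1x+\frac1{1-x}
\]
they proved that the extravagance is $0$ or $\infty$, and they found a series in the continued fraction denominators which separates the two cases \cite[Theorem 1.1]{KS}. They also showed that it is always infinite for $x^{-\gamma}+(1-x)^{-\gamma}$ with $\gamma>1$. Their proofs rest on estimates for the ergodic sums of these particular functions.

In Subsection \ref{sub:rot} we state a criterion which holds for all piecewise monotone observables, together with its consequences. Subsection \ref{sub:flow} contains an application to flows with several stopping points.

\subsection{Extravagance of piecewise monotone observables}\label{sub:rot}
Let $\lambda$ be the Lebesgue measure on $\T=\mathbb R/\mathbb Z$, let $\|x\|$ be the distance from $x$ to $0$, and let $R_\alpha(x)=x+\alpha$. Here $\alpha=[a_1,a_2,\ldots]$ is irrational, with convergents $p_n/q_n$. We put
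\[
 \theta_n=q_n\alpha-p_n,\qquad \delta_n=|\theta_n|,
\]
so that $R_\alpha^{q_n}$ is the translation by $\theta_n$. The extravagance of $\varphi$ over $R_\alpha$ is denoted by $\ex(\varphi,\alpha)$.

Let $\mathcal M$ be the class of non-integrable functions $\varphi\geq0$ on $\T$ which are finite and monotone on each complementary arc of some finite set. For $\varphi\in\mathcal M$, let $Z$ be the finite set of points near which $\varphi$ is unbounded. Changing finitely many values, we assume that $\varphi=\infty$ exactly on $Z$. Fix an integer $d$ such that every set $\{\varphi>t\}$ is a union of at most $d$ disjoint arcs, single points being allowed. For large $t$ this set consists of disjoint arcs $I_\xi(t)\ni\xi$, $\xi\in Z$, which decrease to $\{\xi\}$ as $t\to\infty$. We write
\[
 u(t)=\lambda(\varphi>t),\qquad u_\xi(t)=\lambda(I_\xi(t)),\qquad
 \varphi_{\leq t}=\varphi\,\chi_{\{\varphi\leq t\}}.
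\]

The criterion involves three objects. The first is the typical size $b_n$ of a sum of $q_n$ terms:
\[
 s(q)=\inf\{t\geq0: q\,u(t)<4d\},\qquad b(q)=q\int_0^{s(q)}u(t)\dd t,\qquad s_n=s(q_n),\qquad b_n=b(q_n).
\]
The function $b$ is non-decreasing, $b(q)\geq 4d\,s(q)$, and $b(q)/q\to\infty$.

The second is the region swept out by the $mq_n$ iterates leading up to a point $z$. For $1\leq m\leq a_{n+1}$ this is the following union of $q_n$ disjoint arcs:
\[
 P_{n,m}(z)=\Big\{z-\sigma\theta_n+\frac{k}{q_n}:\ \sigma\in[0,m),\ k=0,\ldots,q_n-1\Big\}.
\]

For the third, let $z_{n,\xi}(t)$ be the endpoint through which $R_\alpha^{q_n}$ enters $I_\xi(t)$. It is the left endpoint if $\theta_n>0$ and the right endpoint if $\theta_n<0$. For $c>0$, let $t_{n,m,\xi}(c)$ be the infimum of all $t$ satisfying
\begin{equation}\label{eq:adm}
 t\geq c\,m\,b_n\qquad\text{and}\qquad
 t\geq\frac{c}{\delta_n}\int_{P_{n,m}(z_{n,\xi}(t))}\varphi_{\leq t}\dd\lambda .
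\end{equation}
This level is finite, since $\int\varphi_{\leq t}\dd\lambda=o(t)$, and it is non-decreasing in $m$ and in $c$. For all large $n$ we may now define
\begin{equation}\label{eq:W}
 W_n(c)=q_n\,u(cb_n)+q_n\sum_{\xi\in Z}\sum_{m=1}^{a_{n+1}}\min\big\{\delta_n,\ u_\xi(t_{n,m,\xi}(c))\big\}.
\end{equation}
This is a non-increasing function of $c$.

\begin{theorem}\label{thm:main}
For every $\varphi\in\mathcal M$ and every irrational $\alpha$,
\begin{align*}
 \ex(\varphi,\alpha)=0&\iff \sum_n W_n(c)<\infty\ \text{ for all }c>0,\\
 \ex(\varphi,\alpha)=\infty&\iff \sum_n W_n(c)=\infty\ \text{ for all }c>0.
\end{align*}
More precisely, let $\ex=\ex(\varphi,\alpha)$ and $c_*=\inf\{c>0:\sum_nW_n(c)<\infty\}\in[0,\infty]$. Then
\begin{equation}\label{eq:main}
 \ex\leq 4c_*\exp\big((2d+1)c_*\big)\qquad\text{and}\qquad c_*\leq 3\,\ex\,(1+\ex)^{10d}.
\end{equation}
\end{theorem}

No continuity, symmetry or growth condition is imposed. The singularities may be one-sided, may have different orders, and may lie on a common orbit. When $0<c_*<\infty$, the theorem bounds the extravagance from both sides but does not compute it. A mild regularity assumption excludes this case.

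\begin{theorem}\label{thm:reg}
Let $\varphi\in\mathcal M$. Suppose that there is $D\geq1$ such that, for all $\xi\in Z$,
\begin{align}
 \varphi(\xi+y)&\leq D\varphi(\xi+2y)&&\text{for all small }|y|>0,\label{eq:R1}\\
 u_\xi(t)&\leq Du_\xi(2t)&&\text{for all large }t.\label{eq:R2}
\end{align}
Then $\ex(\varphi,\alpha)=0$ if $\sum_nW_n(1)<\infty$, and $\ex(\varphi,\alpha)=\infty$ otherwise.
\end{theorem}

Both conditions hold if, on each side of each singularity, $\varphi$ is either bounded or regularly varying with negative index. In the next two situations the series can be evaluated from the distribution of $\varphi$ alone.

\begin{theorem}\label{thm:explicit}
Let $\varphi\in\mathcal M$.
\begin{enumerate}
\item[(i)] If $u(t)\asymp 1/t$ as $t\to\infty$, then $\ex(\varphi,\alpha)=0$ when the series
\begin{equation}\label{eq:V}
 \sum_n\frac{\log\big(1+\min\{a_{n+1},\log q_n\}\big)}{\log q_n}
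\end{equation}
converges, and $\ex(\varphi,\alpha)=\infty$ when it diverges.
\item[(ii)] If $\liminf_{t\to\infty}t\,u(t)/\int_0^tu(w)\dd w>0$, then $\ex(\varphi,\alpha)=\infty$ for every irrational $\alpha$.
\end{enumerate}
\end{theorem}

For $\varphi=\phi$, part (i) is \cite[Theorem 1.1]{KS}, see Remark \ref{rem:KS}. Thus the criterion found there is unaffected by the number, the weights and the positions of the poles. Part (ii) contains \cite[Theorem 1.4]{KS}.

The dichotomy between $0$ and $\infty$ does not extend to all of $\mathcal M$, and we can say exactly for which rotations it fails.

\begin{theorem}\label{thm:values}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\varphi\in\mathcal M$. Then $\ex(\varphi,\alpha)=\infty$ for every $\alpha$ with bounded partial quotients, and also for a.e.\ $\alpha$.
\item[(ii)] Let $\alpha$ have unbounded partial quotients and let $E\in[0,\infty]$. Then there is a positive, decreasing, convex and real analytic function $f$ on $(0,\infty)$ such that $\varphi(x)=f(\|x\|)$ belongs to $\mathcal M$ and $\ex(\varphi,\alpha)=E$.
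\end{enumerate}
\end{theorem}

\begin{remark}
These results have counterparts for shrinking targets. For non-increasing $\psi>0$, Fuchs and Kim \cite{FK} proved that $\|N\alpha-x\|<\psi(N)$ has infinitely many solutions for a.e.\ $x$ if and only if
\[
 \sum_n\ \sum_{q_n\leq N<q_{n+1}}\min\{\delta_n,\psi(N)\}=\infty.
\]
A series of the form \eqref{eq:V} appears in the earlier work of Kim \cite{Ki}, and the role of bounded partial quotients in Theorem \ref{thm:values} parallels Kurzweil's theorem \cite{Ku}. Our Borel--Cantelli arguments are adapted from \cite{FK} and \cite{KS}. The additional difficulty here is that the target depends on the past of the orbit, and that $\varphi$ may vary by an unbounded factor over a distance $\delta_n$. We overcome it by averaging over truncation levels in one direction, and by discarding a bounded number of summands in the other.
\end{remark}

\subsection{Empirical measures of flows with several stopping points}\label{sub:flow}
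Let $r\geq2$, and let $\Phi\geq0$ be a $C^3$ function on $\T^2$ whose zeros are ${\bf p}_1,\ldots,{\bf p}_r$, each with positive definite Hessian. Let $(T_t)$ be the flow of the vector field $\Phi\cdot(1,\alpha)$. We denote by $p\omega({\bf x})$ the set of weak-$*$ accumulation points, as $t\to\infty$, of the empirical measures $\frac1t\int_0^t\delta_{T_s{\bf x}}\dd s$. Put
\[
 \kappa_i=\big(\det D^2\Phi({\bf p}_i)\big)^{-1/2},\qquad
 \mu_\infty=\frac{\sum_i\kappa_i\delta_{{\bf p}_i}}{\sum_i\kappa_i}.
\]

For $r=2$ these flows were studied by Andersson and Guih\'eneuf \cite{AG}. They showed that for a residual set of parameters, $p\omega({\bf x})$ is a.e.\ the whole segment $[\delta_{{\bf p}_1},\delta_{{\bf p}_2}]$. By \cite[Theorem 1.7]{KS} this also holds for a set of parameters of full measure. For $r=3$ it is asked in \cite[Section 1]{AG} whether $p\omega({\bf x})$ is the whole simplex for almost all, or for generic, parameters, and if not, what its dimension is. For almost all parameters the answer is negative, and the dimension is one.

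\begin{theorem}\label{thm:flow}
For a.e.\ $(\alpha,{\bf p}_1,\ldots,{\bf p}_r)\in(0,1)\times(\T^2)^r$ and every $\Phi$ as above,
\[
 p\omega({\bf x})=\bigcup_{i=1}^r\,[\mu_\infty,\delta_{{\bf p}_i}]\qquad\text{for a.e. }{\bf x}\in\T^2 .
\]
\end{theorem}

The case $r=2$ is the result of \cite{KS} just quoted. We do not treat topologically generic parameters.

\section{Proofs}
We abbreviate $R=R_\alpha$, $X_k=\varphi(R^kx)$, $S_N=S_N(\varphi)(x)$ and $\varphi\wedge t=\min\{\varphi,t\}$. The countably many $x$ whose orbit meets $Z$ are discarded. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ which may depend on $\varphi$ and $c$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

We use the standard facts
\[
 \frac1{2q_{n+1}}<\delta_n<\frac1{q_{n+1}},\qquad q_{n+2}\geq2q_n,\qquad
 \|k\alpha\|\geq\delta_n\quad(0<k<q_{n+1}),
\]
and the Denjoy--Koksma inequality $|S_{q_n}(g)-q_n\int g\dd\lambda|\leq\Var(g)$. In particular, $q_n$ consecutive iterates visit an arc $I$ a number of times which differs from $q_n\lambda(I)$ by at most $2$.

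Let $\mathcal D_n$ be the set of powers of $2$ in $[1,a_{n+1}]$. For a non-increasing sequence $w_m\geq0$ we have
\begin{equation}\label{eq:cond}
 \sum_{m=1}^{a_{n+1}}w_m\leq\sum_{m\in\mathcal D_n}mw_m\leq2\sum_{m=1}^{a_{n+1}}w_m .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
The theorem follows from the two statements below.
\begin{enumerate}
\item[(A)] If $\sum_nW_n(c)<\infty$, then $\ex\leq4c\exp((2d+1)c)$.
\item[(B)] If $\ex<E<\infty$ and $c=3E(1+E)^{10d}$, then $\sum_nW_n(c)<\infty$.
\end{enumerate}
Both rely on two comparisons between ergodic sums and integrals.

\begin{lemma}\label{lem:block}
For every $x$ we have $\frac12b_n\leq S_{q_n}(\varphi\wedge s_n)(x)\leq\frac32b_n$, and at most $6d$ of the numbers $X_0,\ldots,X_{q_n-1}$ exceed $s_n$.
\end{lemma}

\begin{proof}
The number of $k<q_n$ with $X_k>t$ differs from $q_nu(t)$ by at most $2d$. For $t<s_n$ we have $q_nu(t)\geq4d$, so this number lies between $\frac12q_nu(t)$ and $\frac32q_nu(t)$. Integration over $t\in[0,s_n)$ gives the first claim. The second holds because $q_nu(s_n)\leq4d$, by right continuity of $u$.
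\end{proof}

\begin{lemma}\label{lem:cells}
Let $1\leq m\leq a_{n+1}$, $z\in\T$ and $t>0$.
\begin{enumerate}
\item[(a)] We have
\[
 \frac1{\delta_n}\int_{P_{n,m}(z)}\varphi\wedge t\dd\lambda\leq\sum_{l=0}^{mq_n-1}(\varphi\wedge t)(z-l\alpha)+2d\,t.
\]
\item[(b)] One can delete at most $4d$ of the numbers $\varphi_{\leq t}(z-l\alpha)$, $0\leq l<mq_n$, so that the remaining ones have sum at most $\delta_n^{-1}\int_{P_{n,m}(z)}\varphi_{\leq t}\dd\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $m\delta_n<1/q_n$, the set $P=P_{n,m}(z)$ is the disjoint union of the $mq_n$ cells
\[
 \{z-\sigma\theta_n+k/q_n:\ j\leq\sigma<j+1\},\qquad 0\leq j<m,\quad 0\leq k<q_n,
\]
each an arc of length $\delta_n$. We have
\begin{equation}\label{eq:orbit}
 z-l\alpha=z-\frac{l}{q_n}\theta_n-\frac{lp_n}{q_n}.
\end{equation}
Since $\gcd(p_n,q_n)=1$, every cell contains exactly one of the points $z-l\alpha$, $0\leq l<mq_n$. At most two cells meet both a given arc and its complement. Hence the number $\nu(w)$ of these points in $\{\varphi>w\}$ satisfies
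\[
 \big|\nu(w)-\delta_n^{-1}\lambda(P\cap\{\varphi>w\})\big|\leq2d .
\]
Integration over $w\in[0,t)$ gives (a). After deleting the $4d$ largest numbers in (b), or all of them if there are fewer, the sum equals
\[
 \int_0^t\big(\nu(w)-\nu(t)-4d\big)^+\dd w
 \leq\frac1{\delta_n}\int_0^t\lambda(P\cap\{w<\varphi\leq t\})\dd w
 =\frac1{\delta_n}\int_P\varphi_{\leq t}\dd\lambda.\qedhere
\]
\end{proof}

We now prove (A), in a form which will also give Theorem \ref{thm:reg}. For $K\geq1$, let $W_n(c,K)$ be the expression \eqref{eq:W} with the arguments of $u$ and $u_\xi$ divided by $K$.

\begin{lemma}\label{lem:upper}
Let $0<\epsilon\leq2c$ and $K\geq2c/\epsilon$, and suppose that $\sum_nW_n(c,K)<\infty$. Assume that we are in one of the following cases:
\begin{enumerate}
\item[(i)] $K=1$, and $j_1=0$;
\item[(ii)] condition \eqref{eq:R1} holds, and $j_1=\lceil D/\epsilon\rceil$.
\end{enumerate}
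Then
\[
 \ex\leq\max\Big\{\epsilon,\ \frac{2c}{K}\exp(\Gamma)\Big\},\qquad\text{where}\quad
 \Gamma=\tfrac12+(2d+1)c+j_1\big(\tfrac32+8dc\big).
\]
\end{lemma}

\begin{proof}
Put $j_0=\lceil1/\epsilon\rceil$ and $A=2j_0+j_1$. We first show that for a.e.\ $x$ and all large $n$,
\begin{align}
 X_k&\leq cb_n/K&&\text{for }0\leq k<Aq_n,\label{eq:av1}\\
 R^kx&\notin I_\xi\big(t_{n,m,\xi}(c)/K\big)&&\text{for }\xi\in Z,\ m\in\mathcal D_n,\ 0\leq k<4mq_n.\label{eq:av2}
\end{align}
Property \eqref{eq:av1} fails on a set of measure at most $Aq_nu(cb_n/K)$. Suppose that it holds and that the orbit enters one of the arcs $I$ in \eqref{eq:av2}. Since $t_{n,m,\xi}(c)\geq cb_n$, the first entrance time is at least $q_n$. The first entrance point therefore lies in $I\setminus(I+\theta_n)$, a set of measure at most $\min\{\delta_n,\lambda(I)\}$. By \eqref{eq:cond}, the set on which \eqref{eq:av1} or \eqref{eq:av2} fails has measure at most $(A+8)W_n(c,K)$. The Borel--Cantelli lemma proves the claim.

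Fix such an $x$, a large $n$, and $N\in[q_n,q_{n+1})$. Put $y=R^Nx$ and suppose that $X_N>\epsilon S_N$. It suffices to show that
\begin{equation}\label{eq:goal}
 KX_N\leq t_0\exp(\Gamma),\qquad\text{where }t_0=2cS_N .
\end{equation}
We may assume that $KX_N>t_0$.

Let $M=\lfloor N/q_n\rfloor\leq a_{n+1}$. By Lemma \ref{lem:block}, $S_N\geq Mb_n/2$. Thus $t_0\geq cMb_n$ and $X_N>cb_n/K$, so that $M\geq A$ by \eqref{eq:av1}. Choose $m\in\mathcal D_n$ with $2m\leq M<4m$. Then $m+j_0\leq M$ and $N<4mq_n$. Let $\xi$ be the singularity with $y\in I_\xi(\epsilon S_N)$. From \eqref{eq:av2} we obtain
\begin{equation}\label{eq:below}
 KX_N\leq t_{n,m,\xi}(c).
\end{equation}

For $t\geq\epsilon S_N$ write $z_{n,\xi}(t)=y-\sigma(t)\theta_n$, measuring the displacement along the short arc $I_\xi(\epsilon S_N)$. We claim that
\begin{equation}\label{eq:sigma}
 -j_1\leq\sigma(t)\leq j_0\qquad\text{for }t_0\leq t<KX_N .
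\end{equation}
The points $y-j\theta_n=R^{N-jq_n}x$ with $1\leq j\leq M$ all contribute to $S_N$. Those with $j\leq j_0$ cannot all lie in $I_\xi(\epsilon S_N)$, as this would give $S_N>j_0\epsilon S_N\geq S_N$. Since the arcs $I_\xi(t)$ are nested and $t_0\geq\epsilon S_N$, the upper bound follows.

In case (i) we have $t<X_N$, so $y\in I_\xi(t)$ and $\sigma(t)\geq0$. In case (ii), suppose that $\sigma(t)<-j_1$. Then $y=\xi-h\theta_n$ with $h>j_1$. The points $y-j\theta_n$, $1\leq j\leq j_1$, lie between $\xi-h\theta_n$ and $\xi-2h\theta_n$. By monotonicity and \eqref{eq:R1}, $\varphi\geq X_N/D$ at each of them. This gives $S_N\geq j_1X_N/D>S_N$, a contradiction. So \eqref{eq:sigma} holds.

By \eqref{eq:sigma}, all the sets $P_{n,m}(z_{n,\xi}(t))$ with $t_0\leq t<KX_N$ are contained in
\[
 Q=P_{n,M}(y)\cup\bigcup_{j=1}^{j_1}P_{n,1}(y+j\theta_n).
\]
Each such $t$ satisfies the first inequality in \eqref{eq:adm}. By \eqref{eq:below} it violates the second, whence
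\[
 t<\frac c{\delta_n}\int_Q\varphi_{\leq t}\dd\lambda\qquad\text{for }t_0\leq t<KX_N .
\]
We divide by $t^2$ and integrate over this range. As $\int_{t_0}^\infty\varphi_{\leq t}\,t^{-2}\dd t=(\varphi\wedge t_0)/t_0$ outside $Z$, we get
\[
 \log\frac{KX_N}{t_0}\leq\frac{c}{t_0}\cdot\frac1{\delta_n}\int_Q\varphi\wedge t_0\dd\lambda .
\]
By Lemma \ref{lem:cells}(a), the set $P_{n,M}(y)$ contributes at most $S_N+(2d+1)t_0$ to $\delta_n^{-1}\int_Q\varphi\wedge t_0\dd\lambda$. By the same lemma and Lemma \ref{lem:block}, each of the other $j_1$ sets contributes at most $\frac32b_n+8d\,t_0$. Since $cS_N/t_0=\frac12$ and $cb_n\leq t_0$, the right-hand side is at most $\Gamma$. This is \eqref{eq:goal}.
\end{proof}

Case (i) of the lemma, with $\epsilon=2c$, gives (A), because $2\exp(\frac12)<4$.

For (B) we need a converse Borel--Cantelli lemma for towers whose bases are placed arbitrarily. The correlation estimate follows the method of \cite{FK,KS}.

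\begin{lemma}\label{lem:towers}
Let $2\leq h_1\leq h_2\leq\cdots$ be integers with $\sum_{i\leq j}h_i\leq10h_j$ for all $j$. Let $J_i$ be open arcs such that $\lambda(J_i)\leq\delta_n$ whenever $q_n<h_i\leq q_{n+1}$, and put $F_i=\bigcup_{k=0}^{h_i-1}R^{-k}J_i$. If $\lambda(\limsup_iF_i)=0$, then $\sum_ih_i\lambda(J_i)<\infty$.
\end{lemma}

\begin{proof}
The arcs forming $F_i$ are disjoint, so $\lambda(F_i)=h_i\lambda(J_i)$. Let $i\leq j$ and $q_n<h_j\leq q_{n+1}$. For each of the $h_i$ arcs $J$ forming $F_i$ we have
\[
 \lambda(J\cap F_j)=\int_{J_j}\#\{0\leq k<h_j:\ y-k\alpha\in J\}\dd y .
\]
If $h_i>q_n$, then $\lambda(J)\leq\delta_n$ and the integrand is at most $1$. In any case, the Denjoy--Koksma inequality bounds it by $2(h_j/q_n)(q_n\lambda(J)+2)$. Therefore
\[
 \lambda(F_i\cap F_j)\leq
 \begin{cases}
  \lambda(F_j)\,h_i/h_j&\text{if }h_i>q_n,\\
  2\lambda(F_i)\lambda(F_j)+4\lambda(F_j)\,h_i/q_n&\text{if }h_i\leq q_n.
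 \end{cases}
\]
With $\Sigma_k=\sum_{i\leq k}\lambda(F_i)$, the assumption on the heights gives
\[
 \sum_{i,j\leq k}\lambda(F_i\cap F_j)\leq4\Sigma_k^2+100\Sigma_k .
\]
If $\Sigma_k\to\infty$, the Kochen--Stone inequality \cite{KoSt} yields
\[
 \lambda\Big(\limsup_iF_i\Big)\geq\limsup_{k\to\infty}\frac{\Sigma_k^2}{\sum_{i,j\leq k}\lambda(F_i\cap F_j)}\geq\frac14.\qedhere
\]
\end{proof}

We have $\sum_{k\leq n}q_k\leq4q_n$ and $\sum_{m\in\mathcal D_k}mq_k\leq2q_{k+1}$. Hence the assumption on the heights holds for the sequence $(q_n)$. It also holds for the numbers $mq_n$, $m\in\mathcal D_n$, ordered first by $n$ and then by $m$.

Now let $E$ and $c$ be as in (B). For a.e.\ $x$ there is $C=C(x)>0$ with $X_k\leq E(S_k+C)$ for all $k\geq0$. Fix such an $x$. Suppose that, after at most $10d$ of the numbers $X_0,\ldots,X_{N-1}$ have been deleted, the rest have sum at most $B$. We claim that
\begin{equation}\label{eq:restore}
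 X_N\leq\frac c3(B+C).
\end{equation}
Indeed, start from the total $B+C$ and add the deleted terms in chronological order. When $X_k$ is about to be added, the total is at least $S_k+C$. So each step multiplies the total by at most $1+E$. It follows that $S_N+C\leq(1+E)^{10d}(B+C)$, which gives \eqref{eq:restore}.

\emph{The first term of $W_n(c)$.} By Lemma \ref{lem:block} and \eqref{eq:restore}, for large $n$ and all $N<q_n$ we have
\[
 X_N\leq\frac c3\Big(\frac32b_n+C\Big)\leq cb_n .
\]
For each $\xi$, apply Lemma \ref{lem:towers} with heights $q_n$ and with open subarcs of $I_\xi(cb_n)$ of length $\min\{\delta_{n-1},u_\xi(cb_n)\}$. It shows that $\sum_n\min\{q_n\delta_{n-1},q_nu_\xi(cb_n)\}<\infty$. As $q_n\delta_{n-1}>\frac12$, we conclude that $\sum_nq_nu(cb_n)<\infty$.

\emph{The second term of $W_n(c)$.} Fix $\xi\in Z$. For large $n$ and $m\in\mathcal D_n$, right continuity of $u_\xi$ lets us choose a level $t$ which satisfies \eqref{eq:adm} and $u_\xi(t)\geq\frac12u_\xi(t_{n,m,\xi}(c))$. Put $z=z_{n,\xi}(t)$ and
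\[
 J_{n,m}=\big\{z+\sigma\theta_n:\ 0<\sigma<\min\{1,u_\xi(t)/\delta_n\}\big\}\subset I_\xi(t).
\]
Suppose that $y=R^Nx\in J_{n,m}$ for some $0\leq N<mq_n$. The points $x,\ldots,R^Nx$ are among the points
\[
 y-l\alpha\quad(0\leq l<q_n)\qquad\text{and}\qquad (y-\theta_n)-l\alpha\quad(0\leq l<(m-1)q_n).
\]
We apply Lemma \ref{lem:block} to the first family. If $m>1$, we apply Lemma \ref{lem:cells}(b) to the second, noting that $P_{n,m-1}(y-\theta_n)\subset P_{n,m}(z)$. In view of \eqref{eq:adm}, after at most $10d$ deletions the values of $\varphi_{\leq t}$ at all these points have sum at most
\[
 \frac32b_n+\frac tc\leq\frac{5t}{2c}.
\]
Let $N'\leq N$ be the first time with $X_{N'}>t$. Then $X_k=\varphi_{\leq t}(R^kx)$ for $k<N'$, and \eqref{eq:restore} gives
\[
 t<X_{N'}\leq\frac56t+\frac{cC}3 .
\]
Thus $cb_n\leq t<2cC$, which is possible for only finitely many $n$.

So a.e.\ $x$ lies in only finitely many of the sets $\bigcup_{0\leq k<mq_n}R^{-k}J_{n,m}$. By Lemma \ref{lem:towers},
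\[
 \sum_n\sum_{m\in\mathcal D_n}mq_n\min\{\delta_n,u_\xi(t_{n,m,\xi}(c))\}\leq2\sum_n\sum_{m\in\mathcal D_n}mq_n\lambda(J_{n,m})<\infty .
\]
Together with \eqref{eq:cond} this proves (B), and the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:reg}}
Suppose that $\sum_nW_n(c)<\infty$ for some $c>0$. By \eqref{eq:R2}, $\sum_nW_n(c,K)<\infty$ for every $K\geq1$. Fix $\epsilon\in(0,2c]$ and apply case (ii) of Lemma \ref{lem:upper}. As $\Gamma$ does not depend on $K$, letting $K\to\infty$ gives $\ex\leq\epsilon$. Hence $\ex=0$, and then $c_*=0$ by \eqref{eq:main}.

This shows that $c_*\in\{0,\infty\}$. The single series $\sum_nW_n(1)$ distinguishes the two cases, and Theorem \ref{thm:main} finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:explicit}}
(i) Write $a=a_{n+1}$ and $\ell=\log q_n$, and let $V_n$ be the $n$th term of \eqref{eq:V}. We have $s_n\asymp q_n$, $b_n\asymp q_n\ell$ and $q_n\delta_n\asymp1/a$. Since $t_{n,m,\xi}(c)\geq cmb_n$, for every $c>0$ we get
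\[
 W_n(c)\lesssim\frac1\ell+\sum_{m=1}^a\min\Big\{\frac1a,\frac1{m\ell}\Big\}\lesssim V_n,
\]
where the sum is split at $m=a/\ell$. So convergence of \eqref{eq:V} implies $\ex=0$.

Now assume that \eqref{eq:V} diverges. At each large index with $\log a>\sqrt\ell$, the increasing sequence $\sqrt{\log q_n}$ grows by at least $\sqrt2-1$. The $j$th such index therefore has $\ell\gtrsim j^2$. As $V_n\lesssim(\log\ell)/\ell$, these indices contribute a finite amount to \eqref{eq:V}. It thus suffices to prove $W_n(c)\gtrsim V_n$ for fixed $c\geq1$ and all large $n$ with $\log a\leq\sqrt\ell$.

Let $a\ell^{-1/4}\leq m\leq a$ and $t=3cmb_n$. Then $0\leq\log(t/s_n)\lesssim\sqrt\ell$. By Lemmas \ref{lem:block} and \ref{lem:cells}(a), for every $z$,
\[
 \frac1{\delta_n}\int_{P_{n,m}(z)}\varphi_{\leq t}\dd\lambda
 \leq\frac32mb_n+2d\,s_n+\frac1{\delta_n}\int_{s_n}^tu(w)\dd w
 \leq2mb_n+O\big(aq_n\sqrt\ell\,\big).
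\]
The error term is $O(mq_n\ell^{3/4})$, which is less than $mb_n$ for large $n$. Hence $t$ satisfies \eqref{eq:adm} for every $\xi$, and
\[
 W_n(c)\geq q_n\sum_{a\ell^{-1/4}\leq m\leq a}\min\{\delta_n,u(3cmb_n)\}
 \gtrsim\frac1\ell\sum_{a\ell^{-1/4}\leq m\leq a}\frac1m\gtrsim V_n .
\]

(ii) Let $c\geq1$, so that $cb_n\geq s_n$. By assumption, for large $n$,
\[
 W_n(c)\geq q_nu(cb_n)\gtrsim\frac{q_n}{b_n}\int_0^{cb_n}u(w)\dd w\geq1.
\]
So all the series diverge, and $\ex=\infty$. \qed

\begin{remark}\label{rem:KS}
Let $W_n'$ denote the terms of the series in \cite[Theorem 1.1]{KS}. From their definition, $W_n'\lesssim V_n$ for all large $n$, and $W_n'\asymp V_n$ when $2\leq a\leq\exp\sqrt\ell$. If $a=1$, then $V_n\lesssim W'_{n-1}+W'_n$, because $q_{n+1}\geq2q_{n-1}$. We have just seen that the remaining $V_n$ are summable. Hence $\sum_nW_n'$ and \eqref{eq:V} converge for the same $\alpha$.
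\end{remark}

\subsection{Proof of Theorem \ref{thm:values}}
(i) Fix an integer $c\geq1$. By Theorem \ref{thm:main} it suffices to show that
\[
 G(\alpha)=\sum_{n\geq0}q_nu(cb_n)
\]
is infinite for the $\alpha$ in question. Put $L(t)=\int_0^tu(w)\dd w$, $\beta_k=c\,b(2^k)$ and $\eta_k=2^ku(\beta_k)$. Since $s(2^{k+1})\leq\beta_{k+1}$,
\[
 L(\beta_{k+1})-L(\beta_k)\leq\beta_{k+1}u(\beta_k)=2c\eta_kL(s(2^{k+1}))\leq2c\eta_kL(\beta_{k+1}).
\]
If $\sum_k\eta_k$ were finite, then $L(\beta_k)$ would be bounded and $\varphi$ would be integrable. So $\sum_k\eta_k=\infty$; compare \cite[Lemma 2.3]{AN}.

For $H\geq2$, let $\mathcal K_H(\alpha)$ be the set of $k\geq0$ for which some $q_n$ lies in $(2^k/H,2^k]$. For such $k$ and $n$ we have $\eta_k\leq Hq_nu(cb_n)$. Therefore
\begin{equation}\label{eq:KH}
 \sum_{k\in\mathcal K_H(\alpha)}\eta_k\leq H(1+\log_2H)\,G(\alpha).
\end{equation}
If the partial quotients are bounded, then $\mathcal K_H(\alpha)$ contains every $k$ for a suitable $H$, and so $G(\alpha)=\infty$.

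In general, if $k\notin\mathcal K_H(\alpha)$, then the largest denominator $q\leq2^k$ satisfies $q\leq2^k/H$ and $\|q\alpha\|<2^{-k}$. For a given $k$, such $\alpha$ form a set of measure at most $2/H$. Suppose that $G$ is bounded on a set $Y$ of positive measure, and take $H\geq4/\lambda(Y)$. The integral over $Y$ of the left-hand side of \eqref{eq:KH} is then at least $\frac12\lambda(Y)\sum_k\eta_k=\infty$. This contradiction shows that $G=\infty$ a.e.

\medskip
(ii) For $E=\infty$, take $f(w)=w^{-2}$ and use Theorem \ref{thm:explicit}(ii). Let $E<\infty$. As in the tower construction of \cite[Lemma 3.3]{AN}, the value $E$ will come from geometric progressions of summands. Here they are placed along orbits of $R^{q_n}$.

Put $\rho_j=1+E+1/j$. We choose indices $n_1<n_2<\cdots$ inductively, and set
\[
 M_j=j\Big(1+\sum_{i<j}H_i\Big),\qquad H_j=\frac{M_j}{\delta_{n_j}},\qquad
 g_j(y)=H_j\,\rho_j^{-\|y\|/\delta_{n_j}} .
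\]
The numbers $M_j$ and $\rho_j$ are determined before $n_j$ is chosen, and
\[
 \int g_j\wedge q_{n_j}\dd\lambda\leq\int\sqrt{q_{n_j}g_j}\dd\lambda\leq\frac4{\log\rho_j}\sqrt{\frac{M_j}{a_{n_j+1}}} .
\]
Since the partial quotients are unbounded, we can choose $n_j$ so that $a_{n_j+1}\geq j$ and
\begin{equation}\label{eq:choice}
 \int g_j\wedge q_{n_j}\dd\lambda\leq4^{-j},\qquad
 g_j(y)\leq2^{-j}\quad\text{if }j\geq2\text{ and }\|y\|\geq\delta_{n_{j-1}} .
\end{equation}
The Dirichlet series $f(w)=\sum_jH_j\rho_j^{-w/\delta_{n_j}}$ then converges for all $w>0$. It defines a positive, decreasing, convex and real analytic function. We have $\varphi=f(\|\cdot\|)=\sum_jg_j\in\mathcal M$, because $\int g_j\dd\lambda\geq M_j/\rho_j\to\infty$.

We first show that $\ex\leq E$. By \eqref{eq:choice},
\[
 \sum_{k=1}^{q_{n_j}}\lambda(g_j>2^{-j}k)\leq2^j\int g_j\wedge q_{n_j}\dd\lambda\leq2^{-j}.
\]
Hence, for a.e.\ $x$ and all large $j$, we have $g_j(R^kx)\leq2^{-j}(k+1)$ for $0\leq k<q_{n_j}$. Moreover, $g_j\circ R^{q_{n_j}}-g_j\leq(\rho_j-1)g_j$. Telescoping along the times congruent to $N$ modulo $q_{n_j}$, we obtain for these $j$ and all $N$
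\[
 g_j(R^Nx)\leq2^{-j}(N+1)+(\rho_j-1)S_N(g_j)(x).
\]
For every large $J$ it follows that
\[
 X_N\leq\sum_{j<J}H_j+N+1+\Big(E+\frac1J\Big)S_N .
\]
As $S_N/N\to\infty$, this gives $\ex\leq E$.

It remains to show that $\ex\geq E$ when $E>0$. Let $j$ be large and $n=n_j$. Let $Y_j$ be the set of points $x=R^{-N}y$, where $y=-\sigma\theta_n$ with $1<\sigma<2$, and $q_{n+1}/4\leq N\leq q_{n+1}/2$. It is a disjoint union of arcs, and $\lambda(Y_j)\geq(q_{n+1}/4-1)\delta_n\geq\frac1{10}$. For such $x$ we estimate $S_N=\sum_{l=1}^N\varphi(y-l\alpha)$ with the help of \eqref{eq:orbit}.

If $q_n$ divides $l$, then $g_j(y-l\alpha)=g_j(y)\rho_j^{-l/q_n}$. These terms have sum at most $g_j(y)/E$. For the other $l$,
\[
 \|y-l\alpha\|\geq\frac1{2q_n}-2\delta_n\geq\Big(\frac j2-2\Big)\delta_n .
\]
The points are $\delta_n$-separated, so their values under $g_j$ have sum at most
\[
 \frac{2H_j\,\rho_j^{2-j/2}}{1-1/\rho_j}=o(H_j).
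\]
Finally, all the points $y-l\alpha$ are at distance at least $\delta_n$ from $0$. By \eqref{eq:choice}, the functions $g_i$ with $i\neq j$ contribute at most $NM_j/j\leq H_j/j$ to $S_N$.

Since $g_j(y)\geq H_j\rho_j^{-2}$, we conclude that $S_N\leq(1/E+o(1))X_N$ as $j\to\infty$, uniformly on $Y_j$. The set $\limsup_jY_j$ has measure at least $\frac1{10}$, and so $\ex\geq E$. \qed

\subsection{Proof of Theorem \ref{thm:flow}}
In this subsection $\varphi(x)=1/\|x\|$. For a.e.\ $\alpha$ we have $\ex(\varphi,\alpha)=\infty$, by Theorem \ref{thm:values}(i). For a.e.\ $\alpha$ we also have $q_{n+1}\leq q_n\log^2q_n$ for all large $n$, by the convergence case of Khintchine's theorem. Fix $\alpha$ with both properties.

We use the section $\{0\}\times\T$, which we may assume contains no stopping point, and call the piece of orbit between two returns a lap. Write ${\bf p}_i=(0,\beta_i)+\tau_i(1,\alpha)$ with $0<\tau_i<1$. Choose small disjoint flow boxes around the ${\bf p}_i$ which avoid the section. By \cite[Section 2.2]{AG}, the time needed to cross the $i$th box at vertical offset $y$ is $\gamma\kappa_i/|y|$ plus an integrable function of $y$, where $\gamma>0$ is an absolute constant. By the ergodic theorem, for a.e.\ $x$ the orbit of $(0,x)$ spends the time
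\begin{equation}\label{eq:time}
 \gamma\kappa_iS_N(\varphi)(x_i)+O(N),\qquad x_i=x-\beta_i,
\end{equation}
in the $i$th box during its first $N$ laps. The time spent outside any fixed neighborhood of the stopping points is $O(N)$.

Next we show that at most one of the sums in \eqref{eq:time} is exceptionally large at any given time. We use a truncation of the kind familiar from trimmed strong laws, see for instance \cite{AS}. For large $k$, let $q$ be the largest denominator not exceeding $2^k/k$. Then $q\geq2^k/k^3$. The Denjoy--Koksma inequality gives $S_q(\varphi\wedge q)=2q\log q+O(q)$. Hence, uniformly on $\T$,
\begin{equation}\label{eq:bulk}
 S_N(\varphi\wedge q)=(2+o(1))N\log N\qquad\text{for }2^k\leq N\leq2^{k+1}.
\end{equation}
Let
\[
 B_k=\big\{S_{2^{k+1}}\big((\varphi-q)^+\big)>2^kk^{3/4}\big\}.
\]
Outside $B_k$, the estimate \eqref{eq:bulk} holds for $S_N(\varphi)$ as well. The points which enter $\{\varphi>2^kk\}$ before time $2^{k+1}$ form a set of measure at most $4/k$. Also $\int\big((\varphi\wedge2^kk)-q\big)^+\dd\lambda\leq8\log k$. Markov's inequality therefore gives
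\[
 \lambda(B_k)\leq\frac4k+\frac{16\log k}{k^{3/4}},\qquad\text{so that}\qquad\sum_k\lambda(B_k)^2<\infty .
\]

If $x,{\bf p}_1,\ldots,{\bf p}_r$ are independent and uniformly distributed, then so are $x_1,\ldots,x_r$. By the Borel--Cantelli lemma and Fubini's theorem, the following holds for a.e.\ $({\bf p}_1,\ldots,{\bf p}_r)$ and a.e.\ $x$:
\begin{itemize}
\item for all large $k$, at most one of the points $x_i$ lies in $B_k$;
\item $\limsup_N\varphi(R^Nx_i)/S_N(\varphi)(x_i)=\infty$ for every $i$.
\end{itemize}
Neither property involves $\Phi$.

Consider any moment during lap $N+1$, where $2^k\leq N<2^{k+1}$. We apply \eqref{eq:time} and \eqref{eq:bulk} with $N$ and with $N+1$. The time spent so far in the $i$th box is at least $(2\gamma+o(1))\kappa_iN\log N$, with equality for all indices except possibly one. Thus every accumulation point of the empirical measures lies in $\bigcup_i[\mu_\infty,\delta_{{\bf p}_i}]$.

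Conversely, fix $i$. By the second property and \eqref{eq:bulk}, $\varphi(R^Nx_i)/(N\log N)\to\infty$ along a sequence of times $N$. At the end of lap $N+1$ the exceptional index must be $i$, and the proportion of time spent in the $i$th box tends to $1$ along this sequence. So $\delta_{{\bf p}_i}\in p\omega((0,x))$ for every $i$.

The set $p\omega((0,x))$ is connected, being the limit set of a continuous path in a compact metric space. A connected subset of $\bigcup_i[\mu_\infty,\delta_{{\bf p}_i}]$ which contains all $r\geq2$ tips is the whole star. Finally, $p\omega$ is constant along orbits, so the statement passes from a.e.\ point of the section to a.e.\ point of $\T^2$. \qed

\end{document}
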